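\documentclass[a4paper,1p]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{hyp}[equation]{Hypothesis}
\newproof{proof}{Proof}

\newcommand\Q{{\mathcal Q}}
\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Wr}{wr}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\begin{frontmatter}

\title{Quasiprimitive groups on the points and lines of a generalised quadrangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of automorphisms of a finite thick generalised quadrangle of order $(s,t)$, quasiprimitive on both points and lines. We prove that $G$ is almost simple, except possibly when $s+t$ divides $st+1$ and is divisible by every prime divisor of $(s+1)(t+1)(st+1)$. No known generalised quadrangle has such an order. We also prove, for all orders and without assuming flag-transitivity, that a group primitive on both points and lines is almost simple of Lie type.
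\end{abstract}

\end{frontmatter}

\section{Introduction}

A point-line geometry is a \emph{generalised $d$-gon} if its incidence graph has diameter $d$ and girth $2d$, and it is \emph{thick} if every vertex of that graph has valency at least $3$. All geometries and groups in this paper are finite. We are concerned with \emph{generalised quadrangles}, the case $d=4$. A thick generalised quadrangle has an \emph{order} $(s,t)$, meaning that there are $s+1$ points on each line and $t+1$ lines through each point. The classical examples come from the groups $\mathsf{PSp}(4,q)$, $\mathsf{PSU}(4,q)$ and $\mathsf{PSU}(5,q)$, which are primitive on points, primitive on lines and transitive on flags. It is a long-standing problem to decide how much of this symmetry forces a quadrangle to be classical.

The basic reduction is due to Bamberg, Giudici, Morris, Royle and Spiga \cite{BGMRS}. They proved that a group primitive on both points and lines is almost simple, and that it is of Lie type if it is also flag-transitive. Building on this, Burness, Feng and Lu \cite{BFL} have shown that a quadrangle admitting a group with all three properties is classical. Without flag-transitivity, several families of groups of small Lie rank have been treated; see for example \cite{Arumugam,ABG,OuLu}.

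The hypotheses of the reduction have been relaxed in two ways. The first keeps primitivity on points and asks for less, or nothing, on lines. Line-transitive groups of affine and holomorph type were dealt with in \cite{BGPP,BPP17}. With no assumption on lines, Bamberg, Popiel and Praeger \cite{BPP19} and Di and Feng \cite{DiFeng} excluded the two holomorph types and restricted the other nonaffine O'Nan--Scott types. The second way is to consider \emph{quasiprimitive} groups, those in which every nontrivial normal subgroup is transitive. These arise naturally when one takes normal quotients of the incidence graph. Bamberg, Li and Swartz \cite{BLS18,BLS21} analysed them under the strong additional assumptions of antiflag-transitivity or local $2$-transitivity, and some quasiprimitive actions on points are considered in \cite{BPP19}.

Here we replace primitivity by quasiprimitivity on both points and lines, and make no local assumption at all. Our main result is the following.

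\begin{theorem}\label{main1}
Let $G$ be a group of automorphisms of a thick generalised quadrangle of order $(s,t)$, acting quasiprimitively on points and on lines. Then either $G$ is almost simple, or the socle of $G$ is $T^k$ for some nonabelian simple group $T$ and some $k\ge2$, and both of the following hold:
\begin{enumerate}[(i)]
\item $s+t$ divides $st+1$;
\item the integers $|T|$, $s+t$ and $(s+1)(t+1)(st+1)$ have the same prime divisors.
\end{enumerate}
\end{theorem}

The proof uses neither the O'Nan--Scott Theorem nor the Classification of Finite Simple Groups, although it does use the Odd Order Theorem. The arithmetic conditions are very restrictive.

\begin{cor}\label{cor:orders}
Let $G$ and $(s,t)$ be as in Theorem~\ref{main1}.
\begin{enumerate}[(a)]
\item If $\gcd(s,t)>1$, or $st$ is even, or $s+t$ has at most two prime divisors, then $G$ is almost simple.
\item For each $T$, only finitely many pairs $(s,t)$ satisfy conditions (i) and (ii).
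\end{enumerate}
\end{cor}

Up to duality, the known thick generalised quadrangles have orders $(q,q)$, $(q,q^2)$, $(q^2,q^3)$ and $(q-1,q+1)$, with $q$ a prime power. Part (a) covers all of these. We expect that $G$ is always almost simple, but we have not proved this. Conditions (i) and (ii) do have numerical solutions, such as $(s,t)=(11,49)$ with the primes $2$, $3$ and $5$. Note also that quasiprimitivity on lines cannot be weakened to transitivity, because of the point-primitive, flag-transitive affine groups on quadrangles of orders $(3,5)$ and $(15,17)$ (see \cite{BGPP}).

The authors of \cite{BGMRS} needed flag-transitivity in order to exclude the alternating groups, and they suspected that it was unnecessary. Our second result confirms this for groups primitive on points and lines, with no exceptional orders.

\begin{theorem}\label{main2}
If a group of automorphisms of a thick generalised quadrangle is primitive on both points and lines, then it is almost simple of Lie type.
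\end{theorem}

Point-primitive groups of thick generalised hexagons and octagons are almost simple of Lie type \cite{BGPPS}, and by the Feit--Higman Theorem \cite{FH} there are no other thick generalised $d$-gons with $d>4$. We therefore obtain a uniform statement.

\begin{cor}
For $d\ge4$, a group of automorphisms of a thick generalised $d$-gon that is primitive on both points and lines is almost simple of Lie type.
\end{cor}

Section~\ref{section:background} collects the results that we quote. In Section~\ref{section:prime} we sharpen Benson's congruence to an equality for automorphisms whose order is a prime not dividing $s+t$. In Section~\ref{section:quasi} we apply both the congruence and the equality to elements of one simple factor of the socle. The other factors centralise these elements, and the resulting divisibility conditions give Theorem~\ref{main1}. In Section~\ref{section:alternating} we show that condition (i) forces a point or line stabiliser to be large. This takes the place of flag-transitivity and gives Theorem~\ref{main2}.

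\section{Background and definitions}\label{section:background}

\subsection{Generalised quadrangles}

Throughout, $\Q$ is a thick generalised quadrangle of order $(s,t)$. It has
\[
v=(s+1)(st+1)\ \text{ points}\quad\text{and}\quad b=(t+1)(st+1)\ \text{ lines},
\]
and its dual has order $(t,s)$. We often use the identity $(s+1)(t+1)=(st+1)+(s+t)$. A subquadrangle of order $(s',t')$ is allowed to have $s'=1$ or $t'=1$.

\begin{lemma}[{\cite[2.2.1]{PT}}]\label{lem:sub}
If $\Q$ has a subquadrangle of order $(s',t')$ with $s'<s$, then $s't'\le s$.
\end{lemma}

The next lemma is a version of \cite[2.4.1]{PT} for groups of automorphisms.

\begin{lemma}\label{lem:fixed}
Let $B$ and $M$ be groups of automorphisms of $\Q$ that centralise each other. Suppose that $B$ fixes a point and a line, and that $M$ fixes no point and no line. Then the points and lines fixed by $B$ form a grid, a dual grid or a thick subquadrangle.
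\end{lemma}

\begin{proof}
A point and a line are joined in the incidence graph by a unique shortest path, of length $1$ or $3$. So the subgraph fixed by $B$ is connected, with diameter at most $4$. It is $M$-invariant. If it were a tree, then $M$ would preserve its centre and hence fix a point or a line. So it contains a cycle, and therefore has girth $8$ and diameter $4$. Such a geometry is thick, a grid or a dual grid (see \cite[Section~1.6]{HvM}).
\qed\end{proof}

For an automorphism $\theta$ of $\Q$, let $\tau(\theta)$ be the number of flags $(\alpha,\ell)$ such that $\alpha^\theta$ lies on $\ell$. Thus $\tau(\theta)=(t+1)f+g$, where $f$ is the number of fixed points and $g$ is the number of other points that are collinear with their images. The same definition applied to the dual of $\Q$ gives $\tau(\theta^{-1})$, which equals $\tau(\theta)$. So $\tau$ is unchanged by duality.

\begin{lemma}[Benson \cite{Benson}; see {\cite[1.9.1]{PT}}]\label{lem:benson}
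Every automorphism $\theta$ of $\Q$ satisfies $\tau(\theta)\equiv st+1\pmod{s+t}$.
\end{lemma}

The following consequence is essentially in \cite[Section~3]{BGMRS}.

\begin{lemma}\label{lem:23}
If some automorphism of order $2$ or $3$ fixes no point and no line, then $s+t$ divides $st+1$.
\end{lemma}

\begin{proof}
Call the automorphism $\theta$. If a point were collinear with its image, then its $\langle\theta\rangle$-orbit would consist of pairwise collinear points. These would lie on a unique line, which $\theta$ would fix. So $\tau(\theta)=0$, and Lemma~\ref{lem:benson} applies.
\qed\end{proof}

\subsection{Group actions}

We refer to \cite{DM} for permutation groups. We use two theorems of Jordan: a finite group is not the union of the conjugates of a proper subgroup, and a primitive subgroup of $S_n$ containing a $3$-cycle contains $A_n$. The order of a nonabelian simple group is even \cite{FT}, and by Burnside's theorem it has at least three prime divisors. The next two results are needed only in Section~\ref{section:alternating}.

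\begin{theorem}[Mar\'oti {\cite[Theorem~1.1 and Corollary~1.1]{Maroti}}]\label{thm:maroti}
Let $H$ be a primitive subgroup of $S_n$ not containing $A_n$. Then one of the following holds:
\begin{enumerate}[(i)]
\item $H\le S_m\Wr S_r$ in product action, with $S_m$ acting on $j$-subsets, where $n=\binom{m}{j}^r$, $1\le j\le m/2$ and $(j,r)\ne(1,1)$; in this case $|H|<n^{\sqrt n}$;
\item $H$ is the Mathieu group $M_n$, with $n\in\{11,12,23,24\}$;
\item $|H|\le n\prod_{i=0}^{\lfloor\log_2n\rfloor-1}(n-2^i)<n^{1+\lfloor\log_2n\rfloor}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Section~5]{BGMRS}}]\label{thm:known}
Let $G=A_n$ or $S_n$, with $n\ge7$, be a point-primitive group of automorphisms of $\Q$, and let $H$ be the stabiliser of a point. Then
\begin{enumerate}[(i)]
\item $H$ is primitive on $\{1,\ldots,n\}$;
\item the inequalities $n\le47$ and $|G|<|H|^6$ do not both hold.
\end{enumerate}
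\end{theorem}

Part (i) is proved in Sections~5.1 and~5.2 of \cite{BGMRS}, with no assumption on lines. Part (ii) is the computation in their Section~5.3. The theorem there is stated for flag-transitive groups, but flag-transitivity serves only to obtain the two inequalities in (ii). The pairs $(G,H)$ satisfying them are then eliminated using just the number of points and the subdegrees.

\section{Automorphisms of prime order}\label{section:prime}

When the order of an automorphism is a prime not dividing $s+t$, one can compute $\tau$ exactly. The tool is the standard Brauer construction for summands of permutation modules. It has been applied to strongly regular graphs in this way by Ishida \cite[Proposition~4.4]{Ishida}, and related results for point-regular groups, originating in work of Ott, can be found in \cite{NelsonSwartz}. We give a complete proof of what we need.

\begin{lemma}\label{lem:prime}
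Let $\theta$ be an automorphism of $\Q$ of prime order $p$, where $p$ does not divide $s+t$. Put $u=st+1$ if $p$ divides $st+1$, and $u=(s+1)(t+1)$ otherwise.
\begin{enumerate}[(i)]
\item If $\theta$ fixes no point, or fixes no line, then $\tau(\theta)=u$.
\item The fixed points and lines of $\theta$ do not form a subquadrangle of order $(s,t')$ for any $t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of the collinearity graph, let $J$ be the all-ones matrix, and put $X=A+(t+1)I$. Counting common neighbours gives
\[
X^2=(s+t)X+(t+1)J,\qquad XJ=(s+1)(t+1)J.
\]
Define
\[
E=\frac{1}{s+t}\Bigl(X-\frac uv J\Bigr).
\]
This symmetric matrix has eigenvalue $((s+1)(t+1)-u)/(s+t)\in\{0,1\}$ on the all-ones vector, and eigenvalues in $\{0,1\}$ on its orthogonal complement. So $E^2=E$.

If $p$ divides $st+1$, then $p$ does not divide $(s+1)(t+1)$, and $u/v=1/(s+1)$. Otherwise $u/v=(t+1)/(st+1)$. In both cases the entries of $E$ lie in the ring $\Z_p$ of $p$-adic integers. So $E$ is an idempotent endomorphism of the permutation $\Z_p\langle\theta\rangle$-module $V$ on the points, and $EV$ is a direct summand of $V$. Since $\tr(\theta X)=\tau(\theta)$ and $\tr(\theta J)=v$, the trace of $\theta$ on $EV$ is $(\tau(\theta)-u)/(s+t)$.

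The module $V$ is a direct sum of copies of the trivial module and the regular module, both of which are indecomposable. By the Krull--Schmidt Theorem the same is true of $EV$. For any such module $W$, the trace of $\theta$ is the number of trivial summands. This is also the dimension over $\mathbb F_p$ of
\[
\widehat W=W^{\langle\theta\rangle}/(1+\theta+\cdots+\theta^{p-1})W .
\]
Now $\widehat V$ has as a basis the set $F$ of fixed points of $\theta$. The map induced by $E$ on $\widehat V$ has image $\widehat{EV}$, and its matrix is the principal submatrix $E_F$ indexed by $F$, reduced modulo $p$. Hence
\begin{equation}\label{eq:rank}
\frac{\tau(\theta)-u}{s+t}=\rank\,(E_F\bmod p).
\end{equation}
If $F$ is empty, then $\tau(\theta)=u$. By duality the same holds if $\theta$ fixes no line. This proves (i).

For (ii), suppose that the fixed structure is a subquadrangle $\Q'$ of order $(s,t')$. Then $t'<t$, since $\theta\ne1$. The action of $\theta$ on the lines through a fixed point shows that $t'\equiv t\pmod p$. Define $v'$, $u'$ and $E'$ for $\Q'$ just as $v$, $u$ and $E$ were defined for $\Q$. The same case of the definition of $u$ applies to both. Two fixed points are collinear in $\Q$ exactly when they are collinear in $\Q'$, so $E_F\equiv E'\pmod p$. Since $E'$ is an idempotent over $\Z_p$, its rank modulo $p$ equals its trace. Thus \eqref{eq:rank} becomes
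\[
\frac{\tau(\theta)-u}{s+t}=\frac{(t'+1)v'-u'}{s+t'}.
\]
Subtracting $1$ from both sides if $p$ divides $st+1$, we find in either case that
\[
\frac{\tau(\theta)-(s+1)(t+1)}{s+t}=st'(s+1)\,\frac{t'+1}{s+t'}.
\]
But $\tau(\theta)\ge(t+1)v'$, so the left-hand side is at least $st'(s+1)(t+1)/(s+t)$. This is a contradiction, because $(t+1)/(s+t)$ is a strictly increasing function of $t$ when $s>1$.
\qed\end{proof}

\section{Quasiprimitive groups}\label{section:quasi}

We begin by identifying the socle.

\begin{lemma}\label{lem:socle}
Let $G$ be quasiprimitive on the points and on the lines of $\Q$, and let $N$ be a minimal normal subgroup of $G$. Then $C_G(N)=1$.
\end{lemma}

\begin{proof}
Suppose not. Then $N$ and $C_G(N)$ are both transitive on points and on lines, so $N$ is regular on each. Hence $s=t$, and so $s+t$ does not divide $st+1$. By Lemma~\ref{lem:benson}, each nonidentity element of $N$ maps some point to a collinear point. Since $C_G(N)$ is transitive, it does so to every point. As $N$ is transitive, any two points are collinear, which is absurd.
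\qed\end{proof}

So $N$ is nonabelian and is the socle of $G$. If $G$ is not almost simple, we are therefore in the following situation, which is invariant under duality.

\begin{hyp}\label{hyp}
The group $G$ of automorphisms of $\Q$ has a normal subgroup $N=T_1\times\cdots\times T_k$, with $k\ge2$, that is transitive on points and on lines. Each $T_i$ is isomorphic to the nonabelian simple group $T$, and $G$ permutes the $T_i$ transitively by conjugation. We write $M_i=\prod_{j\ne i}T_j$.
\end{hyp}

We record two immediate consequences. First, a nontrivial normal subgroup of $N$ has orbits of equal length on points, has orbits of equal length on lines, and fixes no point or line. Second, since $N=T_1\times M_1$ is transitive, the stabilisers in $T_1$ of the points form a single conjugacy class of proper subgroups of $T_1$. The same holds for lines. We first show that these two classes coincide only if they are trivial.

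\begin{lemma}\label{lem:partition}
Under Hypothesis~\ref{hyp}, if $(T_1)_\alpha=(T_1)_\ell$ for a point $\alpha$ and a line $\ell$, then $(T_1)_\alpha=1$.
\end{lemma}

\begin{proof}
Suppose that $B=(T_1)_\alpha=(T_1)_\ell$ is nontrivial, and let $n$ be the number of conjugates of $B$ in $T_1$. By duality we may assume that $s\le t$.

For each $i$, the group $(T_i)_\alpha$ is conjugate to $B$ in $G$ and is normal in $N_\alpha$. So $N_\alpha$ lies in the normaliser in $N$ of $(T_1)_\alpha\times\cdots\times(T_k)_\alpha$, which has index $n^k$. The same argument applies to $N_\ell$. Hence
\begin{equation}\label{eq:n2}
n^2\ \text{ divides both }v\text{ and }b.
\end{equation}

A point or line is fixed by $B$ exactly when its stabiliser in $T_1$ equals $B$. So $B$ fixes $v'=v/n$ points and $b'=b/n$ lines, and the normaliser of $B$ in $N$ is transitive on each of these two sets. By Lemma~\ref{lem:fixed} with $M=M_1$, they form a proper subquadrangle, which by transitivity has an order $(s',t')$. Now
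\[
\frac{s'+1}{t'+1}=\frac{v'}{b'}=\frac{s+1}{t+1},
\]
so $s'=s$ would imply $t'=t$. Thus $s'<s$, and Lemma~\ref{lem:sub} gives $s't'\le s$.

Suppose first that $s<t$, and put $c=\gcd(s+1,t+1)$. By \eqref{eq:n2} we have $n^2\le c(st+1)$. Since $(s'+1)(t'+1)\le2(s't'+1)$, we also have $v'b'\le2(s't'+1)^3\le2(s+1)^3$. Substituting these bounds in $vb=n^2v'b'$ gives
\begin{equation}\label{eq:ineq}
(t+1)(st+1)\le2c(s+1)^2.
\end{equation}
On the other hand, $t\ge s+c$. If $c=1$, then the left-hand side of \eqref{eq:ineq} is at least $4(s^2+s+1)>2(s+1)^2$. If $c\ge2$, then $st+1\ge(s+1)^2$ and $t+1\ge(s+1)+c\ge2c$. Equality in both would require $s+1=c=2$, contrary to thickness. So \eqref{eq:ineq} fails in either case.

Therefore $s=t$, so $s'=t'$ and $s\ge s'^2$. By \eqref{eq:n2}, $n$ divides $v'$, so $v=(s+1)(s^2+1)$ divides $v'^2$. If $s'=1$, then $v$ divides $16$. If $s'=2$, then $s\ge4$ and $v$ divides $225$. Neither is possible, since the values of $v$ for $s=2,3,\ldots$ are $15,40,85,156,259,\ldots$. So $s'\ge3$, and then
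\[
\frac{v'^2}{v}\le\frac{(s'+1)^2(s'^2+1)}{s'^4+1}<2.
\]
Hence $v=1+s+s^2+s^3$ is a square. For $s\ge2$ this happens only when $s=7$ (see \cite{Ljunggren} or \cite[Lemma~3.1]{BGMRS}), whereas here $s\ge9$.
\qed\end{proof}

\begin{lemma}\label{lem:cases}
Under Hypothesis~\ref{hyp}, at least one of the following holds:
\begin{enumerate}[(a)]
\item $T_1$ is semiregular on points and on lines;
\item no $T_1$-orbit on points contains two distinct collinear points;
\item no $T_1$-orbit on lines contains two distinct concurrent lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. By duality we may assume that $(T_1)_\alpha\ne1$ for a point $\alpha$.

Suppose that $(T_1)_\alpha$ fixes no line. It fixes every point of $\alpha^{T_2}$, so no two of these points are collinear. Every $T_1$-orbit on points is the image of $\alpha^{T_2}$ under an element of $G$, so (b) holds.

Now suppose that $(T_1)_\alpha\le(T_1)_\ell$ for some line $\ell$. By Lemma~\ref{lem:partition} the inclusion is proper. All point stabilisers in $T_1$ have the same order, so $(T_1)_\ell$ fixes no point. The dual of the preceding paragraph then gives (c).
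\qed\end{proof}

We can now obtain the first arithmetic condition. The same condition arises from Benson's congruence in the treatment of holomorph simple groups in \cite[Section~4]{DiFeng}.

\begin{cor}\label{cor:divides}
Under Hypothesis~\ref{hyp}, $s+t$ divides $st+1$.
\end{cor}

\begin{proof}
In case (a) of Lemma~\ref{lem:cases}, apply Lemma~\ref{lem:23} to an involution of $T_1$. In case (b), choose $\theta\in T_1$ lying in no conjugate of $(T_1)_\alpha$. Then $\theta$ fixes no point and maps no point to a collinear point. So $\tau(\theta)=0$, and Lemma~\ref{lem:benson} applies. Case (c) is dual.
\qed\end{proof}

\begin{lemma}\label{lem:primes}
Under Hypothesis~\ref{hyp}, every prime divisor of $|T|$ divides $s+t$.
\end{lemma}

\begin{proof}
Suppose not. Let $p$ be the largest prime dividing $|T|$ but not $s+t$, and let $\theta\in T_1$ have order $p$.

We claim that $\theta$ does not fix both a point and a line. If it does, then case (a) of Lemma~\ref{lem:cases} fails, and by duality we may assume that (b) holds. Then every line fixed by $\theta$ is fixed pointwise. By Lemma~\ref{lem:fixed} with $M=M_1$, the fixed structure of $\theta$ is a subquadrangle of order $(s,t')$. This contradicts Lemma~\ref{lem:prime}(ii) and proves the claim.

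By Lemma~\ref{lem:prime}(i), the number $u=\tau(\theta)$ is therefore $st+1$ or $(s+1)(t+1)$.

Let $m$ be the length of the $M_1$-orbits on points, which is also the length of the $M_2$-orbits. Since $M_1$ centralises $\theta$, the $u$ flags counted by $\tau(\theta)$ form a union of $M_1$-orbits. Each of these has length divisible by $m$, so $m$ divides $u$. Since $N=M_1M_2$, the group $M_2$ permutes the $v/m$ point-orbits of $M_1$ transitively. The map sending a point of $\alpha^{M_2}$ to its $M_1$-orbit is $M_2$-equivariant, so $v/m$ divides $m$. Thus $v$ divides $u^2$. Dually, $b$ divides $u^2$.

Suppose that $u=st+1$. Then $s+1$ and $t+1$ both divide $st+1$. So $s+1$ divides $t-1$ and $t+1$ divides $s-1$, which is impossible.

Hence $u=(s+1)(t+1)$, and $st+1$ divides both $u(t+1)$ and $u(s+1)$. So $st+1$ divides $uc$, where $c=\gcd(s+1,t+1)$. As $st+1\equiv2\pmod c$, it follows that $st+1$ divides $2u$, and so it divides $2(s+t)$. Since $st+1>s+t$, we get $st+1=2(s+t)$, that is, $(s-2)(t-2)=3$.

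Therefore $\{s,t\}=\{3,5\}$, so $s+t=8$ and $\{v,b\}=\{64,96\}$. Since $|T|$ has at least three prime divisors, our choice of $p$ gives $p\ge5$. But then $p$ divides neither $v$ nor $b$, so $\theta$ fixes a point and a line. This contradicts the claim.
\qed\end{proof}

We are now ready to prove Theorem~\ref{main1}.

\begin{proof}
If $G$ is not almost simple, then by Lemma~\ref{lem:socle} its socle $N$ satisfies Hypothesis~\ref{hyp}. Condition (i) is Corollary~\ref{cor:divides}. A prime dividing $(s+1)(t+1)(st+1)$ divides $v$ or $b$, and so divides $|T|$. A prime dividing $|T|$ divides $s+t$, by Lemma~\ref{lem:primes}. A prime dividing $s+t$ divides $st+1$, by (i). This proves (ii).
\qed\end{proof}

Corollary~\ref{cor:orders} follows quickly.

\begin{proof}
Suppose that conditions (i) and (ii) hold. By (i), $\gcd(s,t)=1$. By (ii), $s+t$ is even and has at least three prime divisors. Then $st+1$ is even, so $st$ is odd. This proves (a).

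For (b), put $a=(st+1)/(s+t)$, an integer with $a\ge2$. Then $a+1=(s+1)(t+1)/(s+t)$, so every prime divisor of $a(a+1)$ divides $|T|$. St\o rmer's theorem states that only finitely many pairs of consecutive positive integers have all their prime divisors in a given finite set (see \cite{Lehmer}). So there are finitely many possibilities for $a$. Each gives finitely many pairs $(s,t)$, because $(s-a)(t-a)=a^2-1$.
\qed\end{proof}

\section{Alternating groups}\label{section:alternating}

In this section we prove Theorem~\ref{main2}. Flag-transitivity was used in \cite{BGMRS} to bound the order of a point stabiliser from below. When $s+t$ divides $st+1$, transitivity on points and lines already gives such a bound.

\begin{lemma}\label{lem:large}
Let $G$ be a group of automorphisms of $\Q$ that is transitive on points and on lines. Suppose that $s\le t$ and that $s+t$ divides $st+1$. Let $\alpha$ be a point, let $\ell$ be a line, and put $h=\gcd(|G_\alpha|,|G_\ell|)$. Then $|G|<8|G_\alpha|^7/h^6$.
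\end{lemma}

\begin{proof}
Write $|G_\ell|=hx$ and $|G_\alpha|=hy$. Then $x/y=v/b=(s+1)/(t+1)$, so $s+1=cx$ and $t+1=cy$ for some integer $c$. Since $s$ and $t$ are coprime, they are distinct, so $x<y$.

Now $s+t=c(x+y)-2$ divides $(s+1)(t+1)=c^2xy$, and $\gcd(s+t,c)$ divides $2$. Hence $s+t$ divides $4xy$, and
\[
c(x+y)\le4xy+2\le2y(x+y).
\]
So $c\le2y$, and $|G|=vhy<(s+1)^2(t+1)hy=c^3x^2y^2h<8y^7h$.
\qed\end{proof}

For the alternating and symmetric groups, this bound implies the two inequalities in Theorem~\ref{thm:known}(ii).

\begin{lemma}\label{lem:power6}
Let $G=A_n$ or $S_n$ with $n\ge7$. Let $H$ and $K$ be subgroups of $G$ that are primitive on $\{1,\ldots,n\}$ and do not contain $A_n$, and put $h=\gcd(|H|,|K|)$. If $|G|<8|H|^7/h^6$, then $n\le46$ and $|G|<|H|^6$.
\end{lemma}

\begin{proof}
Both subgroups are transitive, so $n$ divides $h$. Thus
\begin{equation}\label{eq:seven}
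n!/2\le|G|<8|H|^7/n^6.
\end{equation}
The ratio $n!/n^{36}$ is increasing for $n\ge32$. Evaluating it at $n=43$ and $n=44$ gives
\begin{equation}\label{eq:threshold}
n!<(n^6/8)^6\ \text{ for }32\le n\le43,\qquad n!/2>(n^6/8)^6\ \text{ for }n\ge44.
\end{equation}
If $|H|\le n^6/8$, then \eqref{eq:seven} gives $|G|<|H|^6\le(n^6/8)^6$, so $n\le43$ and we are done. So assume that $|H|>n^6/8$. We go through the cases of Theorem~\ref{thm:maroti}, using the estimate $n!>(n/e)^n>n^{3n/4}$, valid for $n\ge64$.

In case (i) we have $|H|\le(m!)^rr!$. Here $n\ge m(m-1)/2$ if $r=1$, and $n\ge m^r$ if $r\ge2$. If $n\le80$, then either $r=1$ and $m\le13$, or $r\ge2$ and $m^r\le80$. In each of these cases direct calculation gives $(m!)^rr!\le n^6/8$, contrary to our assumption. So $n\ge81$. Now $|H|<n^{\sqrt n}$ and \eqref{eq:seven} give $3n/4<7\sqrt n-5$, which is false for $n\ge81$.

In case (ii) we have $n\le24$ and $|M_n|^6>n!$, as required.

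In case (iii), the assumption $|H|>n^6/8$ forces $n\ge32$. If $n\ge64$, then \eqref{eq:seven} gives $3n/4<2+7\log_2n$, which is false. So $32\le n\le63$, and
\[
|H|\le nf(n)<n^6,\quad\text{where }f(n)=(n-1)(n-2)(n-4)(n-8)(n-16).
\]
By \eqref{eq:seven} we have $n!<16nf(n)^7$. For $n=47$ the left-hand side exceeds $2.5\times10^{59}$, while the right-hand side is less than $1.3\times10^{59}$. Each further increase of $n$ by $1$ multiplies the right-hand side by at most $(32/31)^{36}<4$. Hence $n\le46$.

If $n\le43$, then $|H|^6>(n^6/8)^6>n!$ by \eqref{eq:threshold}. Finally, suppose that $n\in\{44,45,46\}$. Then $n$ is not a prime power, so $H$ and $K$ have nonabelian socles. Every nonabelian simple group has order divisible by $12$, apart from the Suzuki groups, which have no faithful action of degree less than $65$. So $h$ is divisible by both $12$ and $n$, and hence $h\ge3n$. Since $|H|<n^6$, we conclude that $|G|<8|H|^7/(3n)^6<|H|^6$.
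\qed\end{proof}

We finish with the proof of Theorem~\ref{main2}.

\begin{proof}
Let $G$ be primitive on the points and lines of $\Q$. By \cite[Theorems~1.1 and~1.2(a)]{BGMRS}, $G$ is almost simple and its socle is not sporadic. The groups $A_5\cong\mathsf{PSL}(2,5)$ and $A_6\cong\mathsf{PSL}(2,9)$ are of Lie type, so it remains to exclude $G=A_n$ and $G=S_n$ for $n\ge7$.

Suppose that $G$ is one of these groups. By duality we may assume that $s\le t$. Let $H$ and $K$ be the stabilisers of a point and a line, respectively. Neither contains $A_n$, and by Theorem~\ref{thm:known}(i) and its dual, both are primitive on $\{1,\ldots,n\}$. By Jordan's theorem, neither contains a $3$-cycle. So a $3$-cycle fixes no point and no line of $\Q$, and Lemma~\ref{lem:23} shows that $s+t$ divides $st+1$. Lemmas~\ref{lem:large} and~\ref{lem:power6} now give $n\le46$ and $|G|<|H|^6$. This contradicts Theorem~\ref{thm:known}(ii).
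\qed\end{proof}

\end{document}
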